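\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Online Knapsack and GAP with Submodular Profits\\ in the Random Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online knapsack problem and the online generalized assignment problem (GAP), arriving items must be placed into resources of bounded capacity or rejected for good. For uniformly random arrival order and additive profits, Albers, Khan, and Ladewig proved competitive ratios of $1/6.65$ for knapsack and $1/6.99$ for GAP.

We strengthen both theorems by removing additivity. Each resource may value its contents by an arbitrary monotone submodular function, and we obtain a $(1/5.75)$-competitive algorithm. The best published ratio in this setting, even for a single knapsack, is $1/9.39$ [Klimm and Knaack, 2026]. Both bounds allow superpolynomial computation. In polynomial time we obtain $1/9.1$, improving on $1/14.85$. For additive profits, a polynomial-time variant achieves $1/5.16$.

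The algorithm has no size classes. It controls the load of a resource through exponentially inflated item sizes, and it discounts items by their possible overlap with later ones.
\end{abstract}

\section{Introduction}

Suppose that advertising slots go on sale one at a time and several campaigns, each with its own budget, compete for them. With one campaign, choosing the slots is a \emph{knapsack problem}. With several campaigns, and prices and benefits that depend on the campaign, it is the \emph{generalized assignment problem} (GAP). The classical formulations add up the benefits of the slots. However, two slots that reach the same audience are worth less together than this sum suggests. Monotone submodular functions are the standard model for such diminishing returns.

We consider the online problem, in which every item has to be assigned or rejected when it arrives. Under adversarial arrival order no constant fraction of the optimum can be guaranteed, even if only one item fits. We therefore work in the \emph{random order model}: an adversary fixes the instance, and its items then arrive in uniformly random order. An algorithm $\A$ is \emph{$\alpha$-competitive} if
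\[
\E[\A]\ \ge\ \alpha\cdot\opt
\]
on every instance, where $\A$ also denotes the profit of the algorithm and $\opt$ is the offline optimum. Much of the literature allows an error term that vanishes as the number of items grows. Our bounds need no such term.

\subsection{Related Work}

\paragraph{Online knapsack problem.}
For additive profits, the first constant ratio was $1/(10e)$, due to Babaioff et al.~\cite{BIKK}. It was raised to $1/8.06$ by Kesselheim et al.~\cite{KRTV18}, to $1/6.65$ by Albers, Khan, and Ladewig~\cite{AKL}, to $1/6.52$ by Klimm and Knaack~\cite{KK25}, and to $1/5.59$ by Balkanski et al.~\cite{BCFT}. The ratio $1/e$ of the secretary problem is out of reach~\cite{BCFT,GPP}; Garbea et al.~\cite{GPP} prove an upper bound of $0.36437$.

\paragraph{Online GAP.}
The ratios $1/8.06$ and $1/6.52$ above also hold for additive GAP. In between, the ratio $1/6.99$ was obtained in~\cite{AKL} and, independently, by Naori and Raz~\cite{NR}. Both papers first run a matching algorithm for large options and afterwards an LP-based algorithm for small ones.

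\paragraph{Submodular profits.}
Bateni et al.~\cite{BHZ} gave a constant ratio for a single knapsack, and Feldman, Naor, and Schwartz~\cite{FNS} achieved $1/(20e)$. Kesselheim and T\"onnis~\cite{KT} treated cardinality, matching, and linear packing constraints. The work closest to ours is by Klimm and Knaack~\cite{KK26}. They study GAP with one monotone submodular function on all item--resource pairs. Their ratios are $1/9.39$ with unrestricted computation and $1/14.85$ in polynomial time. To our knowledge, these are also the best published ratios for a single knapsack.

\subsection{Our Contributions}

Our main result contains the two main theorems of~\cite{AKL} as special cases, with a better constant.

\begin{theorem}\label{thm:main}
There is a $(1/5.75)$-competitive randomized algorithm for GAP in the random order model in which every resource has its own monotone submodular profit function. In particular, this ratio is achievable for the knapsack problem with a monotone submodular profit function.
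\end{theorem}

We build on four known ideas. We run two algorithms one after the other, as in~\cite{AKL,NR}, and the first is the matching algorithm of~\cite{KRTV13}. We measure the contribution of an item against the items that arrive \emph{after} it, as in~\cite{KT,KK26}. Finally, we pay for the lower acceptance probability of bulky items with the chance that the first algorithm selects an item of the second or third rank. Balkanski et al.~\cite{BCFT} used such a charging argument for one additive knapsack.

The improvement comes from the second algorithm, which differs from earlier ones in two ways. First, it inflates every size $s$ to $(e^{\theta s}-1)/\theta$. This bounds an exponential moment of the load for items of all sizes at once. Second, it maximizes an objective in which each item is weighted by its probability of fitting, minus a time-dependent discount. The discount is chosen so that the losses caused by overlapping items cancel in the analysis. The result is a guarantee that is linear in suitable item weights, and the charging argument can then be applied to each resource separately.

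The algorithm of Theorem~\ref{thm:main} solves a hard offline problem exactly in each step. Efficient variants give the following bounds.

\begin{theorem}\label{thm:poly}
There are polynomial-time randomized algorithms for GAP in the random order model that are
\begin{enumerate}
\item[(a)] $(1/9.1)$-competitive for monotone submodular profit functions, and
\item[(b)] $(1/5.16)$-competitive for additive profit functions.
\end{enumerate}
\end{theorem}

We do not determine the optimal ratio for any of these problems. Also, our objective is a sum over the resources. We do not cover the more general objectives of~\cite{KK26}, in which items placed in different resources may overlap. For a single knapsack the two models coincide.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:seq} describes the overall algorithm and derives Theorem~\ref{thm:main} from three lemmas, which are proved in Sections~\ref{sec:single} to~\ref{sec:combine}. Section~\ref{sec:poly} proves Theorem~\ref{thm:poly}.

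\section{Preliminaries}\label{sec:prelim}

\paragraph{Submodular GAP.}
There is a set $I$ of $n$ items and a set $R$ of resources, whose capacities we scale to $1$. Item $i$ has size $s_{i,r}>0$ in resource $r$. Each resource has a monotone submodular function $f_r\colon 2^I\to\mathbb{R}_{\ge0}$ with $f_r(\emptyset)=0$. We write $f_r(i\mid T)=f_r(T\cup\{i\})-f_r(T)$. An assignment consists of disjoint sets $A_r\subseteq I$ with $\sum_{i\in A_r}s_{i,r}\le1$, and its profit is $\sum_r f_r(A_r)$. The knapsack problem is the case $|R|=1$. An online algorithm knows $n$ and $R$, learns the sizes of an item on its arrival, and may evaluate each $f_r$ on sets of items that have already arrived.

\paragraph{Weights and ranks.}
Fix an optimal assignment $(O_r)_{r\in R}$ and let $O=\bigcup_r O_r$. List each $O_r$ in some order. For $i\in O_r$, let $\omega_i$ be the marginal value of $i$ with respect to its predecessors in this list. Submodularity gives
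\begin{equation}\label{eq:weights}
\opt=\sum_{i\in O}\omega_i
\qquad\text{and}\qquad
f_r(B)\ge\sum_{i\in B}\omega_i\quad\text{for all }B\subseteq O_r .
\end{equation}
For $i\in O_r$ we abbreviate $s_i=s_{i,r}$. We let $\rk(i)$ be the position of $i$ when $O_r$ is sorted by non-increasing weight. Weights and ranks are used only in the analysis.

The multilinear extension of $f_r$ is $F_r(y)=\E[f_r(B)]$, where $B$ contains each item $i$ independently with probability $y_i$. We have $f_r(B)\le f_r(T)+\sum_{i\in B}f_r(i\mid T)$ for all $B$ and $T$. Taking expectations here and in~\eqref{eq:weights} yields
\begin{align}
\sum_i y_i\,f_r(i\mid T)&\ \ge\ F_r(y)-f_r(T) &&\text{for all $y$ and $T$},\label{eq:overlap}\\
F_r(y)&\ \ge\ \sum_{i}y_i\,\omega_i &&\text{for all $y$ supported on $O_r$}.\label{eq:linear}
\end{align}

\paragraph{Arrival times and proposals.}
As in~\cite{FNS}, the algorithm draws $n$ independent uniform numbers from $[0,1]$ and gives the $\ell$-th smallest to the $\ell$-th arriving item. The resulting arrival times $t_i$ are independent and uniform. Let $Q_t=\{i:t_i\le t\}$.

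A \emph{proposal rule} specifies, for each time $t$ and each set $Q\subseteq I$, numbers $x_{i,r}(t,Q)\ge0$ for $i\in Q$ and $r\in R$ with $\sum_r x_{i,r}(t,Q)\le1$. An item $i$ arriving at time $t$ proposes to at most one resource. It chooses $r$ with probability $x_{i,r}(t,Q_t)$, using fresh randomness. The rule must not depend on the order in which $Q$ arrived, so we break all ties by item identifiers.

Let $H_t$ consist of the set $Q_t$ together with the arrival times and proposals of all items arriving after $t$. Proposals depend on the past only through the set of arrived items. This has two consequences.
\begin{enumerate}
\item[(I1)] Given $Q_t$, the arrival times and proposals up to time $t$ are independent of $H_t$.
\item[(I2)] Condition on $t_i=t$, on $H_t$ with $Q_t=Q$, and on the proposal of $i$. Then the process strictly before $t$ is distributed like the process up to time $t$ given $Q_t=Q\setminus\{i\}$.
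\end{enumerate}

\begin{lemma}\label{lem:sum}
For $0<a<b\le1$ and every non-negative measurable function $\Psi$,
\[
\E\Big[\sum_{i:\,a<t_i\le b}\Psi(i,t_i,H_{t_i})\Big]
=\int_a^b\frac1t\,\E\Big[\sum_{i\in Q_t}\Psi(i,t,H_t)\Big]\dd t .
\]
\end{lemma}

\begin{proof}
The law of $H_t$ given $t_i=t$ equals its law given $t_i\le t$, and the latter event has probability $t$. Integrate over $t_i$ and sum over $i$.
\end{proof}

\begin{lemma}\label{lem:product}
Fix a resource $r$, times $0<a\le b\le1$, and numbers $z_i\ge0$ for $i\in I$. Let $Z$ be the product of $z_i$ over the items that propose to $r$ during $(a,b]$. Put $w(t,Q)=\sum_{i\in Q}(z_i-1)\,x_{i,r}(t,Q)$.
\begin{enumerate}
\item[(i)] If $\kappa\ge0$ and $w\le\kappa$ throughout $(a,b]$, then $\E[Z\mid Q_b=Q]\le(b/a)^\kappa$ for all $Q$.
\item[(ii)] If $w\ge-1$ throughout $(a,b]$, then $\E[Z\mid Q_b=Q]\ge a/b$ for all $Q$.
\end{enumerate}
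\end{lemma}

\begin{proof}
Let $G(t,Q)$ be the conditional expectation for the interval $(a,t]$ given $Q_t=Q$. We use induction on $q=|Q|$. Both claims hold for $q=0$, since $G(t,\emptyset)=1$. For $q\ge1$, condition on the last item of $Q$ and on its arrival time $u$. This gives
\[
t^q\,G(t,Q)=a^q+\int_a^t u^{q-1}\sum_{i\in Q}\big(1+(z_i-1)x_{i,r}(u,Q)\big)\,G(u,Q\setminus\{i\})\dd u .
\]
The coefficients in the sum are non-negative and add up to $q+w(u,Q)$. In case (i), the right-hand side is therefore at most
\[
a^q+\int_a^t(q+\kappa)\,u^{q-1}(u/a)^\kappa\dd u=t^q\,(t/a)^\kappa .
\]
In case (ii), the same computation holds with $\kappa=-1$ and the inequality reversed.
\end{proof}

\section{Sequential Approach}\label{sec:seq}

The algorithm $\A$ has parameters $0<c<d<1$ and $\theta>0$. For Theorem~\ref{thm:main} we take
\begin{equation}\label{eq:params}
c=0.412,\qquad d=0.63,\qquad \theta=2.8 .
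\end{equation}
All resources are \emph{open} at the start. An item arriving at time $t$ is handled as follows.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1.}
\begin{enumerate}
\item If $t\le c$, reject the item.
\item If $c<t\le d$, the item proposes according to the rule $\A_L$ of Section~\ref{sec:single}. If it proposes to an open resource, assign it there and \emph{close} that resource.
\item If $t>d$, the item proposes according to the rule $\A_S$ of Section~\ref{sec:pack}. If it proposes to an open resource in which it still fits, assign it there.
\end{enumerate}
Items that are not assigned by these steps are rejected.
\end{minipage}}
\end{center}

The assignment is feasible, as $\A_L$ proposes an item only to a resource in which it fits alone. No resource receives items in both phases. Hence the total profit is the sum of the profits of the two phases, which we also denote by $\A_L$ and $\A_S$.

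\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:single} and~\ref{lem:pack} below provide numbers $p_1,p_2,\ldots\ge0$ and a function $\psi\ge0$ such that
\begin{equation}\label{eq:total}
\E[\A]=\E[\A_L]+\E[\A_S]\ \ge\ \sum_{i\in O}\big(p_{\rk(i)}+\psi(s_i)\big)\,\omega_i .
\end{equation}
Fix a resource $r$ and a number $y>0$. The items $i\in O_r$ with $\omega_i\ge y$ have ranks $1,\ldots,k$ for some $k\ge0$, and their sizes sum to at most $1$. By Lemma~\ref{lem:numbers}, their coefficients in~\eqref{eq:total} sum to at least $0.174\,k$. Integrating over $y$ and summing over $r$ gives
\[
\E[\A]\ \ge\ 0.174\sum_{i\in O}\omega_i\ =\ 0.174\cdot\opt\ \ge\ \frac{\opt}{5.75}.\qedhere
\]
\end{proof}

\section{Single Items}\label{sec:single}

At time $t\in(c,d]$, the rule $\A_L$ computes a maximum-weight matching between $Q_t$ and $R$. The graph has an edge $\{i,r\}$ of weight $f_r(\{i\})$ whenever $s_{i,r}\le1$. The arriving item proposes to its partner, if it has one. This is the algorithm of~\cite{KRTV13}. We apply it to items of all sizes, not only to large ones.

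\begin{lemma}\label{lem:open}
For $t\in[c,d]$, every $r\in R$, and every $Q\subseteq I$, resource $r$ is open at time $t$ with probability at least $c/t$, given $Q_t=Q$.
\end{lemma}

\begin{proof}
The resource is open if it has received no proposal. At most one item is matched to $r$, so Lemma~\ref{lem:product}(ii) applies with $z_i=0$ for all $i$.
\end{proof}

\begin{lemma}\label{lem:single}
Let $p_j=\int_c^d\frac ct\,(1-t)^{j-1}\dd t$. Then $\E[\A_L]\ge\sum_{i\in O}p_{\rk(i)}\,\omega_i$.
\end{lemma}

\begin{proof}
Let $M_t$ be the weight of the matching computed for $Q_t$. By (I2) and Lemma~\ref{lem:open}, a proposal made at time $t$ is accepted with conditional probability at least $c/t$. Lemma~\ref{lem:sum} then gives
\[
\E[\A_L]\ \ge\ \int_c^d\frac{c}{t^2}\,\E[M_t]\dd t .
\]
For comparison, match each resource $r$ to the item of smallest rank in $O_r\cap Q_t$, if there is one. An item $i\in O_r$ is used with probability $t(1-t)^{\rk(i)-1}$, and $f_r(\{i\})\ge\omega_i$ by~\eqref{eq:weights}. Thus $\E[M_t]\ge\sum_{i\in O}t(1-t)^{\rk(i)-1}\omega_i$.
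\end{proof}

\section{Packing the Open Resources}\label{sec:pack}

\subsection{Algorithm}

For $t\in[d,1]$ and $0\le s<1$, define
\[
g(t,s)=1-\frac{(t/d)^\theta-1}{e^{\theta(1-s)}-1},
\qquad g_0(t)=g(t,0),
\qquad \lambda(t)=\frac1t\int_d^t g_0(u)\dd u ,
\]
and let $g(t,s)=0$ for $s\ge1$. The number $g(t,s)$ will be a lower bound on the probability that an item of size $s$ fits, and $\lambda(t)$ is the discount for overlaps. We have
\begin{equation}\label{eq:ode}
\lambda(d)=0
\qquad\text{and}\qquad
\lambda'(t)=\frac{g_0(t)-\lambda(t)}{t}.
\end{equation}
For the parameters~\eqref{eq:params}, $g_0(t)>0.82$ and $0\le\lambda(t)\le0.37$, so $g_0(t)>\lambda(t)$. Writing $y^+=\max\{y,0\}$, we set
\[
a_{i,r}(t)=\frac{\big(g(t,s_{i,r})-\lambda(t)\big)^+}{g_0(t)-\lambda(t)}\ \in[0,1].
\]
The rule $\A_S$ takes $x(t,Q)$ to be a maximizer of
\[
\Phi_t(x)=\sum_{r\in R}F_r\big((a_{i,r}(t)\,x_{i,r})_{i\in Q}\big)
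\]
over the polytope $P(t,Q)$ of all $x\ge0$ that satisfy
\begin{align}
&\sum_{i\in Q}\big(e^{\theta s_{i,r}}-1\big)\,x_{i,r}\le\theta &&\text{for all }r\in R,\label{eq:budget}\\
&\sum_{r\in R}x_{i,r}\le1 &&\text{for all }i\in Q,\notag\\
&x_{i,r}=0 &&\text{whenever }a_{i,r}(t)=0.\notag
\end{align}
To be definite, we take the lexicographically smallest maximizer. The rule evaluates $f_r$ only on subsets of $Q$.

\subsection{Analysis}

We first show that $g$ has the intended meaning.

\begin{lemma}\label{lem:fit}
Condition on $t_i=t>d$, on $H_t$, and on the event that $i$ proposes to $r$. Then $i$ is assigned to $r$ with probability at least $\frac cd\,g(t,s_{i,r})$.
\end{lemma}

\begin{proof}
Write $s=s_{i,r}$. Since $i$ proposes to $r$, we have $a_{i,r}(t)>0$ and hence $s<1$. Let $L$ be the total size of all items that proposed to $r$ during $(d,t)$, whether or not they were accepted. Item $i$ is assigned if $r$ is open at time $d$ and $L\le1-s$.

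By (I2), we may apply Lemma~\ref{lem:product}(i) with $z_j=e^{\theta s_{j,r}}$ and $\kappa=\theta$. Its hypothesis is constraint~\eqref{eq:budget}. We obtain $\E[e^{\theta L}]\le(t/d)^\theta$. Markov's inequality for the non-negative variable $e^{\theta L}-1$ now shows that $L\le1-s$ with probability at least $g(t,s)$.

The load $L$ is determined by $H_d$. By (I1) and Lemma~\ref{lem:open}, resource $r$ is open at time $d$ with probability at least $c/d$, whatever $H_d$ is. Multiplying the two bounds proves the lemma.
\end{proof}

The next lemma is the step in which the overlap terms cancel.

\begin{lemma}\label{lem:cancel}
It holds that
\[
\E[\A_S]\ \ge\ \frac cd\int_d^1\frac{g_0(t)-\lambda(t)}{t}\;\E\big[\Phi_t(x(t,Q_t))\big]\dd t .
\]
\end{lemma}

\begin{proof}
For $t\ge d$, let $T_r(t)$ be the set of items that propose to $r$ after time $t$. This set is determined by $H_t$. For $i\in Q_t$, put
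\[
m_{i,r}(t)=x_{i,r}(t,Q_t)\;f_r\big(i\mid T_r(t)\big).
\]
Let $A_r$ be the set assigned to $r$ after time $d$. Add up the marginal values of its items in reverse order of arrival. The items of $A_r$ that arrive after $i$ belong to $T_r(t_i)$, so submodularity gives $f_r(A_r)\ge\sum_{i\in A_r}f_r(i\mid T_r(t_i))$. By Lemmas~\ref{lem:fit} and~\ref{lem:sum},
\begin{equation}\label{eq:gain}
\E[\A_S]\ \ge\ \frac cd\int_d^1\frac1t\,\E\Big[\sum_{i,r}g(t,s_{i,r})\,m_{i,r}(t)\Big]\dd t .
\end{equation}
For the sets $T_r(t)$ themselves, the same telescoping sum is exact. With $V(t)=\E[\sum_r f_r(T_r(t))]$, we therefore have
\[
V(t)=\int_t^1 v(u)\dd u,
\qquad\text{where}\quad
v(u)=\frac1u\,\E\Big[\sum_{i,r}m_{i,r}(u)\Big].
\]
Whenever $m_{i,r}(t)>0$, we can write $g(t,s_{i,r})=\lambda(t)+(g_0(t)-\lambda(t))\,a_{i,r}(t)$. Moreover, inequality~\eqref{eq:overlap} implies
\[
\E\Big[\sum_{i,r}a_{i,r}(t)\,m_{i,r}(t)\Big]\ \ge\ \E\big[\Phi_t(x(t,Q_t))\big]-V(t).
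\]
Using~\eqref{eq:ode}, we see that the integral in~\eqref{eq:gain} is at least
\[
\int_d^1\lambda(t)v(t)\dd t\;-\;\int_d^1\lambda'(t)V(t)\dd t\;+\;\int_d^1\lambda'(t)\,\E\big[\Phi_t(x(t,Q_t))\big]\dd t .
\]
The first two terms cancel by integration by parts, because $\lambda(d)=0$ and $V(1)=0$.
\end{proof}

It remains to compare $\Phi_t$ with the optimum. Let
\[
\xi(s)=\frac{\theta s}{e^{\theta s}-1}
\qquad\text{and}\qquad
\psi(s)=\frac cd\;\xi(s)\int_d^1\big(g(t,s)-\lambda(t)\big)^+\dd t ,
\]
with $\xi(0)=1$.

\begin{lemma}\label{lem:pack}
It holds that $\E[\A_S]\ge\sum_{i\in O}\psi(s_i)\,\omega_i$.
\end{lemma}

\begin{proof}
Set $x^*_{i,r}=\xi(s_i)$ if $i\in O_r\cap Q_t$ and $a_{i,r}(t)>0$, and $x^*_{i,r}=0$ otherwise. The left-hand side of~\eqref{eq:budget} is then at most $\theta\sum_{i\in O_r}s_i\le\theta$. Since $\xi\le1$ and the sets $O_r$ are disjoint, $x^*$ lies in $P(t,Q_t)$. Each item belongs to $Q_t$ with probability $t$. By~\eqref{eq:linear},
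\[
\E\big[\Phi_t(x(t,Q_t))\big]\ \ge\ \E[\Phi_t(x^*)]\ \ge\ t\sum_{r\in R}\sum_{i\in O_r}a_{i,r}(t)\,\xi(s_i)\,\omega_i .
\]
Substituting this into Lemma~\ref{lem:cancel} gives the claim.
\end{proof}

\section{Combining the Two Phases}\label{sec:combine}

We begin with a lower bound on $\psi$ in closed form. Define
\[
\sigma=\int_d^1\big(g_0(t)-\lambda(t)\big)\dd t,
\qquad
J=\int_d^1\big((t/d)^\theta-1\big)\dd t=\frac{d^{-\theta}-d}{\theta+1}-(1-d).
\]
Exchanging the order of integration gives $\sigma=\int_d^1 g_0(t)(1+\ln t)\dd t$, and so
\[
\sigma=d\ln\frac1d-\frac{\theta}{(\theta+1)(e^\theta-1)}\left(\frac{d^{-\theta}-d}{\theta+1}-d\ln\frac1d\right).
\]
For $s<1$, a direct calculation shows
\[
\xi(s)\,\big(g_0(t)-g(t,s)\big)=\big((t/d)^\theta-1\big)\cdot\frac{\theta e^\theta}{e^\theta-1}\cdot\frac{s}{e^\theta-e^{\theta s}} .
\]
Dropping the positive part in the definition of $\psi$, we obtain
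\begin{equation}\label{eq:phi}
\psi(s)\ \ge\ \varphi(s):=\frac cd\left(\sigma\,\xi(s)-\frac{\theta e^\theta J}{e^\theta-1}\cdot\frac{s}{e^\theta-e^{\theta s}}\right)
\qquad(0\le s<1).
\end{equation}
We also need the partial sums $K_k=p_1+\dots+p_k$. They increase with $k$, and
\[
K_1=c\ln\frac dc,\qquad
K_2=2K_1-c(d-c),\qquad
K_3=3K_1-3c(d-c)+\frac c2\,(d^2-c^2).
\]

\begin{lemma}\label{lem:numbers}
For the parameters~\eqref{eq:params}, every $k\ge1$, and all $s_1,\ldots,s_k>0$ with $\sum_j s_j\le1$,
\[
K_k+\sum_{j=1}^k\psi(s_j)\ \ge\ 0.174\,k .
\]
\end{lemma}

\begin{proof}
The formulas above give $\sigma\approx0.267101$, $J\approx0.423750$, and
\[
K_1>0.1749,\qquad K_2>0.2601,\qquad K_3>0.3022 .
\]
We claim that on $(0,1]$ the function $\psi$ lies above both lines
\[
\ell_1(s)=0.174-0.3\,s
\qquad\text{and}\qquad
\ell_2(s)=0.1665-0.245\,s .
\]
For $s\ge0.68$, both lines are negative and $\psi\ge0$. On $[0,0.68]$ we use~\eqref{eq:phi}. Table~\ref{tab:values} shows that $\varphi$ exceeds both lines by at least $0.0005$ on a grid of width $h=0.085$.

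To interpolate between grid points, we bound $\varphi''$ from above. The function $s/(e^\theta-e^{\theta s})$ is convex, being a product of non-negative increasing convex functions. With $y=\theta s/2$ we have $\xi(s)=y\coth y-y$. Since $y\coth y-1\le y^2/3$ and $\sinh y\ge y$,
\[
\xi''(s)=\frac{\theta^2}{2}\cdot\frac{y\coth y-1}{\sinh^2y}\ \le\ \frac{\theta^2}{6}.
\]
Hence $\varphi''\le\varphi(0)\,\theta^2/6<0.26$. Between two consecutive grid points, $\varphi$ thus lies at most $0.26\,h^2/8<0.00025$ below its chord. This proves the claim.

For $k=1$, the lemma follows from $K_1>0.174$. For $k=2$, the line $\ell_2$ gives the lower bound
\[
K_2+2\cdot0.1665-0.245\ >\ 0.348 .
\]
For $k\ge3$, the line $\ell_1$ gives the lower bound $K_3+0.174\,k-0.3>0.174\,k$.
\end{proof}

\begin{table}[t]
\centering\small
\caption{The function $\varphi$ (rounded down) and the larger of the two lines (rounded up). The upper pair of rows belongs to Lemma~\ref{lem:numbers}, the lower pair to Theorem~\ref{thm:poly}(b).}\label{tab:values}
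\smallskip
\begin{tabular}{lrrrrrrrrr}\toprule
$s$ & 0 & .085 & .170 & .255 & .340 & .425 & .510 & .595 & .680\\\midrule
$\varphi(s)$ & .1746 & .1500 & .1269 & .1050 & .0842 & .0641 & .0443 & .0237 & .0004\\
$\max\{\ell_1,\ell_2\}$ & .1740 & .1485 & .1249 & .1041 & .0832 & .0624 & .0416 & .0208 & $-.0001$\\\midrule
$\varphi(s)$ & .1958 & .1671 & .1401 & .1144 & .0898 & .0659 & .0419 & .0166 & $-.0126$\\
$\max\{\ell_1,\ell_2\}$ & .1940 & .1640 & .1385 & .1130 & .0875 & .0620 & .0365 & .0110 & $-.0145$\\\bottomrule
\end{tabular}
\end{table}

\paragraph{Remark.}
Tuning the parameters can gain little. For $d\ge1/e$ we have $\sigma\le d\ln(1/d)$, and therefore $p_1+\varphi(0)\le c\ln(1/c)\le1/e$. A single item of size $1$ receives the coefficient $p_1$ in~\eqref{eq:total}, and the average coefficient of many tiny items tends to $\varphi(0)$. So in this range the analysis cannot give more than $1/(2e)\approx1/5.44$.

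\section{Polynomial-Time Variants}\label{sec:poly}

The rule $\A_L$ runs in polynomial time, so only the maximization in $\A_S$ has to be replaced. As usual, we disregard the rounding of real coefficients to polynomially many digits.

\subsection{Submodular Profits}

We use the continuous greedy algorithm~\cite{CCPV} in the following form. Let $f$ be a normalized monotone submodular function given by a value oracle, with multilinear extension $F$. Let $P$ be a down-closed polytope in the unit cube over which linear functions can be optimized in polynomial time. For every fixed $\varepsilon>0$, a randomized polynomial-time algorithm finds $y\in P$ with
\[
\E[F(y)]\ \ge\ (1-1/e)\max_{y'\in P}F(y')-\varepsilon\max_j f(\{j\}).
\]

\begin{proof}[Proof of Theorem~\ref{thm:poly}(a)]
Substitute $y_{i,r}=a_{i,r}(t)\,x_{i,r}$ on the pairs with $a_{i,r}(t)>0$. Then $\Phi_t$ becomes the multilinear extension of the monotone submodular function $\sum_r f_r$ on these pairs, and $P(t,Q)$ becomes an explicit down-closed polytope. Each such pair is feasible on its own, so its value is at most $\opt$.

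In each step, run continuous greedy with fresh random bits on $Q_t$, sorted by identifiers, and propose according to the resulting point $x$. This is a proposal rule whose probabilities form the vector $\E[x]\in P(t,Q_t)$. Hence Lemma~\ref{lem:fit} still holds. The left-hand side of~\eqref{eq:overlap} is linear in $y$. Thus Lemma~\ref{lem:cancel} holds as well, with the expectation of $\Phi_t$ also taken over the random bits. The proof of Lemma~\ref{lem:pack} now gives
\[
\E[\A_S]\ \ge\ (1-1/e)\sum_{i\in O}\psi(s_i)\,\omega_i-\varepsilon\cdot\opt .
\]
Lemma~\ref{lem:single} is unaffected. The competitive ratio is therefore at least $(1-1/e)\cdot0.174-\varepsilon$, which exceeds $1/9.1$ for $\varepsilon=10^{-5}$.
\end{proof}

\subsection{Additive Profits}

Additive items do not overlap, so the discount can be omitted.

\begin{proof}[Proof of Theorem~\ref{thm:poly}(b)]
Run Algorithm~1 with $c=0.28$, $d=0.56$, $\theta=2.8$, and with $\lambda$ replaced by $0$. Note that $g_0>0$ on $[d,1]$. The function $\Phi_t$ is linear, so $\A_S$ solves a linear program in each step.

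Now $f_r(i\mid T_r(t))=f_r(\{i\})$ for all $i\in Q_t$. Hence inequality~\eqref{eq:gain} is already the statement of Lemma~\ref{lem:cancel} with $\lambda=0$. Lemma~\ref{lem:pack} and inequality~\eqref{eq:phi} follow as before, now with $\sigma=1-d-J/(e^\theta-1)$. We have $J\approx0.747044$, $\sigma\approx0.391631$, and
\[
K_1>0.194,\qquad K_2>0.3097,\qquad K_3>0.3799 .
\]
Take $\ell_1(s)=0.194-0.37\,s$ and $\ell_2(s)=0.1895-0.3\,s$. Both lines are negative for $s\ge0.68$. The lower rows of Table~\ref{tab:values} show that $\varphi$ exceeds them by more than $0.001$ on the grid, and again $\varphi''<0.26$. So $\psi$ lies above both lines.

Since $K_1>0.194$, $K_2+2\cdot0.1895-0.3>0.388$, and $K_3>0.37$, Lemma~\ref{lem:numbers} holds with $0.194$ in place of $0.174$. The argument of Section~\ref{sec:seq} yields the ratio $0.194>1/5.16$.
\end{proof}

\end{document}
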